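\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\begin{document}
\title{Linear syzygies of prescribed rank on quadrics of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schenck and Stillman disproved a conjecture of Eisenbud by finding prime ideals with a single linear first syzygy, of high rank, on quadrics of rank at most four. We treat linear strands of every length. A prime ideal can have a single linear $n^{th}$ syzygy, of rank $d$, if and only if $d\ge n+4$. For $n\ge2$, each such pair is realized by a smooth projectively normal curve whose ideal is generated by quadrics of rank three, and does not contain the minors of any $1$-generic $2\times3$ matrix. The main step is to show that, from the second syzygies on, the linear strand of any smooth linearly normal variety is that of a nonspecial curve with ideal generated by quadrics. We also give toric counterexamples and Gorenstein counterexamples of every length.
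\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. Let $S=\Sym(V)$, and let $I\subseteq S$ be a homogeneous ideal, always assumed to contain no linear form. Our subject is the linear strand of $S/I$, whose ranks are the numbers
\[
b_{p,p+1}=\dim\Tor_p(S/I,\C)_{p+1}.
\]

\begin{defn}
For $n\ge1$, a linear $n^{th}$ syzygy is an element of $\Tor_{n+1}(S/I,\C)_{n+2}$. In the minimal resolution it is given by a column of linear forms, and its rank is the dimension of their span. We write $2LP(S/I)$ for the largest $p$ with $b_{p,p+1}\neq0$.
\end{defn}

A matrix of linear forms is {\em $1$-generic} if no row and column operations produce a zero entry. The $2\times2$ minors of such a matrix are the standard source of linear syzygies. For instance, each row of a $1$-generic $2\times3$ matrix is a first syzygy of rank three on its minors. Eisenbud proposed a converse, as an algebraic extension of Green's conjecture.

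\begin{conj}[Eisenbud \cite{E}]\label{conj}
If $I$ is prime and quadrics of rank at most four span $I_2$, then some $1$-generic $a\times b$ matrix with $a+b-3=2LP(S/I)$ has all its $2\times2$ minors in $I$.
\end{conj}

In \cite{SS}, Schenck and Stillman give counterexamples with $2LP=2$. These are Cohen--Macaulay toric ideals with a single linear first syzygy, of any rank $d\ge5$. They are generated by quadrics of rank at most four, together with a form of degree $d/2$ when $d$ is even. (A curve with a single linear syzygy appears earlier in \cite{ES}.) They also find a counterexample with $2LP=3$ by computer, and construct toric $n^{th}$ syzygies of high rank, without determining the linear strands in which these lie. Our first result settles the existence question for all $n$ and $d$.

\begin{thm}\label{thm:first}
Let $n\ge1$. There is a prime ideal with $b_{n+1,n+2}=1$ whose linear $n^{th}$ syzygy has rank $d$ if and only if $d\ge n+4$. For every such $d$ there is a smooth projectively normal curve whose ideal $I$ has the following properties.
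\begin{enumerate}
\item $2LP(S/I)=n+1$, $b_{n+1,n+2}=1$, and the linear $n^{th}$ syzygy has rank $d$.
\item For $1\le i\le n$, every nonzero linear $i^{th}$ syzygy has rank at least $d-n+i$. In particular, $I$ does not contain the minors of a $1$-generic $2\times 3$ matrix.
\item $I$ is generated by quadrics of rank three, together with one form of degree $d/2$ if $n=1$ and $d$ is even.
\end{enumerate}
\end{thm}

The bound in (2) is optimal by Lemma~\ref{lem:rank}, and three is the least rank of a nonzero quadric in a prime ideal. The extra generator in (3) is the one already present in \cite{SS}, and we do not know whether it can be avoided.

Sufficiently ample embeddings are known to be cut out by quadrics of rank three \cite{HLMP}, but re-embedding changes the linear strand. In \S2 we reach rank three by adjoining square roots, which changes no linear syzygy. The harder problem is to obtain generation by quadrics, and for this we prove a general result in \S3. For a line bundle $H$ on $Z$, put
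\[
Q(Z,H)=\ker\big(\Sym^2H^0(H)\to H^0(H^2)\big),
\]
and let $K_p(Z,H)$ be the space of linear $(p-1)^{st}$ syzygies on these quadrics. This is Green's group $K_{p,1}(Z,H)$.

\begin{thm}\label{thm:second}
Let $H$ be a line bundle with $H^0(H)\ne0$ on a smooth projective variety $Z$ of positive dimension. There is a smooth projectively normal curve $C$, embedded by a nonspecial line bundle $L$ and with ideal generated by quadrics, and an inclusion $H^0(H)\subseteq H^0(L)$, such that $Q(Z,H)\subseteq Q(C,L)$ and
\[
K_p(Z,H)=K_p(C,L)\quad\text{for all }p\ge3.
\]
If $Q(Z,H)$ contains no nonzero quadric of rank $\le\rho$, then $C$ can be chosen so that the same is true of $Q(C,L)$.
\end{thm}

In \S4 we apply this to the Rees algebras of Koszul cycles and deduce Theorem~\ref{thm:first}. We also compute the linear strand for a class of the toric ideals of \cite{SS}, with the following consequence.

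\begin{thm}\label{thm:third}
For all $n\ge1$ and $\ell\ge5$ there is a toric ideal with $2LP=n+1$ and $b_{n+1,n+2}=1$, all of whose nonzero linear syzygies have rank at least $\ell$.
\end{thm}

Finally, \S5 gives Gorenstein counterexamples of every length.

\section{Syzygies and quadrics of low rank}
For a subspace $Q\subseteq S_2$, with $\partial$ the Koszul differential, set
\[
K_p(Q)=\ker\Big(\partial:\bigwedge^{p-1}V\otimes Q\to\bigwedge^{p-2}V\otimes S_3\Big).
\]
Then $K_p(I_2)=\Tor_p(S/I,\C)_{p+1}$, and the maps in the linear strand are given by contraction with $V^*$. Hence for $p\ge2$ the rank of $\gamma\in K_p(Q)$ is the dimension of its {\em support}, the smallest $W\subseteq V$ with $\gamma\in\bigwedge^{p-1}W\otimes Q$. Inclusions $V\subseteq V'$ and $Q\subseteq Q'$ give a rank preserving inclusion $K_p(Q)\subseteq K_p(Q')$. The following is standard.

\begin{lem}\label{lem:rank}
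Let $p\ge2$, and let $0\ne\gamma\in K_p(Q)$ have support $W$ and rank $d$. Then $\gamma=\partial\eta$ for some $\eta\in\bigwedge^pW\otimes V$, and $Q$ contains a nonzero quadric of rank at most $2(d-p+1)$. If $p\ge3$, then $K_{p-1}(Q)$ contains a nonzero element of rank less than $d$.
\end{lem}
\begin{proof}
A basis of $W$ is a regular sequence, so the cycle $\gamma$ is a boundary $\partial\eta$. The coefficient in $\partial\eta$ of a wedge of $p-1$ basis vectors lies in the ideal generated by the other $d-p+1$. Lastly, if $\lambda\in V^*$ is nonzero on $W$, then the contraction $\iota_\lambda\gamma$ is nonzero and is supported in $W\cap\ker\lambda$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $V=\bigoplus U_\alpha$, with corresponding decomposition $\partial=\sum\partial_\alpha$, and suppose $Q\subseteq\bigoplus_{\alpha<\beta}U_\alpha U_\beta$. Then for $p\ge2$ every $\gamma\in K_p(Q)$ has the form
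\[
\gamma=\sum_{\alpha<\beta}\partial_\beta\partial_\alpha(\xi_\alpha-\xi_\beta),\qquad\xi_\alpha\in\bigwedge^{p+1}V.
\]
\end{lem}
\begin{proof}
Write $\gamma=\partial\sum\eta_\alpha$ with $\eta_\alpha\in\bigwedge^pV\otimes U_\alpha$. The $\Sym^2U_\alpha$ component of $\gamma$ is $\partial_\alpha\eta_\alpha$, so this vanishes. By exactness of the Koszul complex of $U_\alpha$, we have $\eta_\alpha=\partial_\alpha\xi_\alpha$. Now use that the $\partial_\alpha$ anticommute.
\end{proof}

Linear $n^{th}$ syzygies of ranks $n+2$ and $n+3$ come from scrolls and Grassmannians \cite{vB,SS}. We check that they never occur alone, which is the ``only if'' part of Theorem~\ref{thm:first}. We use Green's $K_{p,1}$ theorem \cite{G,NP}: if an irreducible nondegenerate variety has $b_{p,p+1}\ne0$ and codimension at most $p$, then it has codimension $p$ and minimal degree, and so $b_{p,p+1}=p$.

\begin{prop}\label{prop:low}
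If $I$ is prime, $p\ge2$, and $K_p(I_2)$ contains a nonzero $\gamma$ of rank $d\le p+2$, then $\dim K_p(I_2)\ge2$.
\end{prop}
\begin{proof}
Suppose $\gamma$ spans $K_p(I_2)$. Put $k=d-p$, which lies in $\{0,1,2\}$ by Lemma~\ref{lem:rank}. For $x\in V\otimes\C^d$ and $y\in V\otimes\bigwedge^k\C^d$, let $x_{\widehat J}$ be the wedge of the $x_i$ with $i\notin J$. With the usual shuffle signs,
\[
\eta(x,y)=\sum_{|J|=k}\pm x_{\widehat J}\otimes y_J\quad\text{satisfies}\quad
\partial\eta(x,y)=\sum_{|T|=k+1}\pm x_{\widehat T}\otimes(x\wedge y)_T.
\]
Take the $x_i$ to be a basis of the support $W$. Then $\gamma=\partial\eta(x,y)$ for some $y\neq 0$ with $x\wedge y\equiv0$ modulo $I$. As $I$ is prime, $k\neq0$, and $y$ is divisible by $x$ over the fraction field of $S/I$.

If $k=1$, put $x_t=x+ty$ for $t\in\C$. If $k=2$, put $x_t=x+\iota_ty$ for $t\in(\C^d)^*$. In both cases $x_t\wedge y\equiv0$. So for small $t$ the syzygy $\partial\eta(x_t,y)$ is a nonzero multiple of $\gamma$, and the $d$ entries of $x_t$ must span $W$. It follows that every $y_J$ lies in $W$. Thus $\gamma$ is a syzygy of the prime ideal $I\cap\Sym W$, which has codimension at most $d-2\le p$. By the $K_{p,1}$ theorem, that ideal has $b_{p,p+1}=p\ge2$, a contradiction.
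\end{proof}

The next result shows that the rank hypothesis in Conjecture~\ref{conj} can always be arranged without affecting the linear syzygies.

\begin{prop}\label{prop:three}
Let $I$ be the ideal of a smooth projectively normal curve $C$. There are new variables $z_j$ and quadrics $f_j\in S_2$ such that $I'=I+\langle z_j^2-f_j\rangle$ is the ideal of a smooth projectively normal curve, $I'_2$ is spanned by quadrics of rank three, and $K_p(I_2')=K_p(I_2)$ for $p\ge2$.
\end{prop}
\begin{proof}
The space $I_2$ is spanned by finitely many sums of squares $q=l_1^2+\cdots+l_e^2$. Splitting these if necessary, we may assume that no proper nonempty subsum lies in $I$. For each $q$ in turn, choose a general linear form $l_0$, take new variables $z_1,\dots,z_{e-1}$, and put
\[
p_j=l_1^2+\cdots+l_j^2,\qquad f_j=l_0^2+p_j\qquad(1\le j<e).
\]
With the convention $z_0=z_e=l_0$, the quadrics
\[
z_j^2-z_{j-1}^2-l_j^2\qquad(1\le j\le e)
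\]
have partial sums $z_j^2-f_j$ and total sum $-q$. So quadrics of rank at most three span $I'_2$.

The divisors of the $f_j$ on $C$ are pairwise disjoint. Indeed, they avoid any finite set fixed before choosing $l_0$, such as the zeros of the $p_i-p_j$, of the $p_j$, and of the quadrics chosen earlier. They are also reduced. To see this, pass to the \'etale double cover $w^2=-p_j$ of $C\setminus V(p_j)$. There $f_j=(l_0-w)(l_0+w)$, and the two factors have no common zero and are reduced by Bertini's theorem.

Hence $I'$ defines a fibre product of smooth double covers of $C$ with disjoint branch loci, which is smooth. The ring $S[z]/I'$ is free over $S/I$, so it is Cohen--Macaulay. The curve is therefore connected and projectively normal, with prime ideal $I'$. Its minimal resolution is the tensor product of that of $S/I$ with the Koszul complex on the quadrics $z_j^2-f_j$, which gives the last assertion.
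\end{proof}

\section{Proof of Theorem~\ref{thm:second}}
We find $C$ in a connected family of covers of a fixed curve. One degeneration in this family has no unwanted syzygies, and another is cut out by quadrics. Attaching rational curves is a familiar way to prove generic vanishing of Koszul groups; see for example \cite{W}. Here we must also preserve a given set of syzygies.

\subsection{A family of covers}
Cutting $Z$ by smooth, sufficiently ample divisors changes neither $V=H^0(H)$ nor $Q(Z,H)$, so we may replace $Z$ by a curve $X$. The same is true of a double cover of $X$ with many branch points. So we may assume that $X$ has genus
\[
h\ge\max(3,\deg H).
\]
Fix $\rho\ge0$ as in the theorem, and a small open disc $\Omega\subset X$. An {\em $\Omega$-cover} is a smooth connected branched cover $\pi:C\to X$ which is trivial over $X\setminus\Omega$. A small perturbation near the ramification points makes it simply branched.

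A simply branched $\Omega$-cover of degree $m\geq3$ is described by its branch points in $\Omega$ and a sequence of transpositions which generate the symmetric group and have product $1$. By the theorem of Clebsch (see \cite{F}), the braid group acts transitively on such sequences of a given length, up to conjugation. So these covers of degree $m$ and genus $g$ form a connected complex manifold. Adding $g+r-1-m\deg H$ ordered points of $C$, with sum $B$, gives a connected manifold $\MM(m,g,r)$. To a point of it we attach
\[
L=\pi^*H(B),\qquad\chi(L)=r.
\]
Pulling back and multiplying by the equation of $B$ gives $V\subseteq H^0(L)$ and $Q(X,H)\subseteq Q(C,L)$. Hence $K_p(X,H)\subseteq K_p(C,L)$.

For a line bundle $L$ on a nodal curve $C$ with $H^1(L^j)=0$ for $j\ge1$, consider two conditions.
\begin{enumerate}
\item[(A)] $\dim K_p(C,L)\le\dim K_p(X,H)$ for $p\ge3$, and $Q(C,L)$ contains no nonzero quadric of rank $\le\rho$.
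\item[(B)] $L$ is globally generated, $\Sym^2H^0(L)\to H^0(L^2)$ is onto, and
\[
\bigwedge^2H^0(L)\otimes H^0(L)\to H^0(L)\otimes H^0(L^2)\to H^0(L^3)
\]
is exact in the middle.
\end{enumerate}
In a family the spaces $H^0(L^j)$ form vector bundles, and $K_p(C,L)$ is the homology of a complex built from them. So each condition holds on the complement of an analytic subset. If $C$ is smooth and $L$ is nonspecial of positive degree, then (B) and Castelnuovo--Mumford regularity show that $L$ is normally generated, with a $3$-regular ideal. The exactness in (B) excludes cubic generators. It therefore suffices to find one manifold $\MM(m,g,r)$ in which (A) and (B) are each satisfied somewhere.

A {\em bridge} is a smooth rational curve attached to a curve at two points. A {\em smoothing} is a family of curves over a disc, with smooth total space, whose fibres over $t\ne0$ are smooth. In a smoothing, any effective divisor in the smooth locus of the central fibre extends to the nearby fibres.

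\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item Let $f:Y\to T$ be a finite map of smooth projective curves, with $Y$ possibly disconnected. Form $Y_0$ by attaching disjoint bridges, each joining two unramified points of one fibre. Then $f$ extends to a smoothing of $Y_0$, contracting the bridges, and the cover is unchanged away from small neighborhoods of their images.
\item Let $C_0$ be a connected nodal curve formed from $m$ disjoint copies of $X$ and disjoint curves $Y_0$ as in (1), with $T=\p^1$ and $f$ having simple poles. Suppose each $Y_0$ is attached exactly at its poles, to copies of a single point of $\Omega$. Then the map $C_0\to X$ contracting the $Y_0$ extends to a smoothing whose fibres are $\Omega$-covers of degree $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $w$ be a coordinate on $T$ centered at the image of a bridge, and let $u,v$ be its pullbacks at the two ends. The minimal resolution of $uv=t^2$, with $w=u+v$, smooths a neighborhood of the bridge. For small $t$ it consists of two disjoint sheets over an annulus around $w=0$, so it glues to the constant family.

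(2) First smooth each $Y_0$ by (1). Let $z$ be a coordinate on $X$ centered at the image of $Y_0$. At each attaching point put $u=1/f$ and smooth the node by $uz=t$. The map to $X$ is given by $z$ near the nodes, and by $z=tf$ on the rest of the smoothing of $Y_0$.
\end{proof}

\subsection{A degeneration with few syzygies}
\begin{lem}\label{lem:pencils}
Let $U_1,\dots,U_M$ be two-dimensional, with $M\ge4$. For $\alpha<\beta$ let $Q_{\alpha\beta}\subseteq U_\alpha U_\beta$ consist of the forms vanishing at two given points of $\p^1\times\p^1$. Suppose that for every four indices, the $24$ coordinates of the corresponding points are general. Then $K_p(\bigoplus Q_{\alpha\beta})=0$ for $p\ge3$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rank} we may take $p=3$. Let $\gamma$ be a syzygy of multidegree $(a_\alpha)$, where $\sum a_\alpha=4$, and discard the indices with $a_\alpha=0$. Lemma~\ref{lem:blocks} gives elements $\xi_\alpha\in\bigotimes_\beta\bigwedge^{a_\beta}U_\beta$ such that
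\[
\iota_P\iota_{P'}(\xi_\alpha-\xi_\beta)=0
\]
for both points $(P,P')$ assigned to $\alpha\beta$. We must show that the $\xi_\alpha$ coincide. If some $a_\alpha=2$, this holds because $\iota_P$ is injective on $\bigwedge^2U_\alpha$, while the two maps $\iota_{P'}$ have no common kernel on $\bigwedge^{a_\beta}U_\beta$.

Otherwise $\xi_1,\dots,\xi_4$ are multilinear forms on $(\p^1)^4$, which we write in affine coordinates $t_1,\dots,t_4$. The assertion is an open condition on the points, so it suffices to check it for the following choice.
\[
\begin{array}{c|c|c|c|c|c}
12&13&14&23&24&34\\ \hline
(0,0)&(\infty,0)&(0,1)&(1,1)&(0,0)&(0,0)\\
(0,\infty)&(\infty,\infty)&(\infty,1)&(-1,-1)&(\infty,\infty)&(\infty,\infty)
\end{array}
\]
Normalize $\xi_4=0$, and restrict to $t_1=0$. Columns $12$ and $24$ give $\xi_1=\xi_2=b(t_3)t_2+c(t_3)t_4$. By column $14$ this vanishes at $t_4=1$, so it is zero. Column $34$ gives $\xi_3=b'(t_2)t_3+c'(t_2)t_4$, and column $23$ forces $b'$ and $c'$ to vanish at $\pm1$, so $\xi_3=0$. The same argument with $2$ and $3$ exchanged applies on $t_1=\infty$. Since the forms are linear in $t_1$, they all vanish.
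\end{proof}

\begin{prop}\label{prop:A}
There is a constant $c$, depending only on $X,H,\rho$, such that (A) holds somewhere on $\MM(m,g,r)$ whenever
\[
r=\dim V+2M,\qquad4\le M<m,\qquad g\ge M^2+cm.
\]
\end{prop}
\begin{proof}
Take copies $X_0,\dots,X_{m-1}$ of $X$, with nonspecial line bundles $A_\alpha$ as follows.
\begin{itemize}
\item $A_0=H(B_0)$, with $B_0$ general effective of degree $h^1(H)$. Then $H^0(A_0)=V$.
\item For $1\le\alpha\le M$, $A_\alpha$ is general of degree $h+1$. Then $U_\alpha=H^0(A_\alpha)$ is a base point free pencil.
\item For $\alpha>M$, $A_\alpha$ is general of degree $h-1$, and has no sections.
\end{itemize}
Join $X_0$ to each other $X_\alpha$ by bridges over a set $D_\alpha$ of $2h+2$ general points of $\Omega$. For $1\le\alpha<\beta\le M$, join $X_\alpha$ to $X_\beta$ over two general points of $\Omega$. Call the result $C_0$, and smooth it by Lemma~\ref{lem:smooth}(1).

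Let $\mathcal B$ extend the divisor consisting of $B_0$, a general member of the base point free system $|A_\alpha\otimes H^{-1}(D_\alpha)|$ on each $X_\alpha$ with $\alpha>0$, and one point on each bridge not meeting $X_0$. Let $E$ be the sum of $X_0$ and the bridges meeting it, and put $\mathcal L=\pi^*H(\mathcal B-E)$. Since $-E$ is linearly equivalent to the sum of the remaining components, $L_0=\mathcal L|_{C_0}$ restricts to $A_\alpha$ on each $X_\alpha$ and has degree one on every bridge. Thus $H^1(L_0^j)=0$ for $j\ge1$, and
\[
H^0(L_0)=V\oplus U_1\oplus\cdots\oplus U_M.
\]

A quadric vanishes on $C_0$ iff it vanishes on each $X_\alpha$ and its polar form vanishes on the pair of ends of each bridge. By the base point free pencil trick, the maps
\[
\Sym^2U_\alpha\to H^0(A_\alpha^2),\quad V\otimes U_\alpha\to H^0(H\otimes A_\alpha),\quad U_\alpha\otimes U_\beta\to H^0(A_\alpha\otimes A_\beta)
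\]
are injective for $\alpha\neq\beta$. As $\deg(H\otimes A_\alpha)<2h+2$, we obtain
\[
Q(C_0,L_0)=Q(X,H)\oplus\bigoplus Q_{\alpha\beta},
\]
where $Q_{\alpha\beta}$ is defined by the two bridges from $X_\alpha$ to $X_\beta$. The maps $X\to\p^1$ given by nonspecial bundles $A$ of degree $h+1$ form a smooth irreducible variety, with tangent space $H^0(A^2)$ of dimension $h+3\ge6$. So a general one takes general values at six general points, and Lemma~\ref{lem:pencils} applies. Since $Q(X,H)$ and the $Q_{\alpha\beta}$ involve disjoint sets of variables, the K\"unneth formula gives $K_p(C_0,L_0)=K_p(X,H)$ for $p\ge3$.

By the third injection above, we can choose finitely many pairs of distinct points in fibres over $X\setminus\Omega$, such that a quadric of $Q(C_0,L_0)$ whose polar form vanishes at all of them lies in $Q(X,H)$. Such a quadric is zero or has rank greater than $\rho$. Now pass to a nearby fibre, and perturb it to a simply branched cover $(C',L')$. Its genus $g'$ is at most $M^2+(3h+1)m$. By semicontinuity, it satisfies the first half of (A), and no nonzero quadric of rank $\le\rho$ in $Q(C',L')$ has polar form vanishing on the whole curve
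\[
F=\{(P,P')\in C'\times_XC'\mid P\neq P'\}.
\]
This curve is irreducible, because the monodromy group is symmetric.

Attach $g-g'$ bridges to $C'$ at general points of $F$ over $\Omega$, and add one point of each to $B$. The space of sections is unchanged and the space of quadrics shrinks, so the first half of (A) persists. The quadrics of rank $\le\rho$ in $Q(C',L')$ form a projective set of dimension less than $\rho r$. Each bridge cuts this set by a hyperplane containing none of its components, so it is empty once $g-g'\ge\rho r$. The choice $c=3h+1+\rho(\dim V+2)$ ensures this. Smoothing and perturbing once more completes the proof.
\end{proof}

\subsection{A degeneration cut out by quadrics}
Proposition~\ref{prop:A} needs $g$ to be a little larger than $r^2/4$. We will satisfy (B) with $g$ close to $5r^2/18$. The underlying combinatorial fact is that a triangle-free tripartite graph can have all three edge densities above $1/2$; compare \cite{BSTT}.

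Take $N\geq2$ smooth rational curves $\Gamma_\alpha$, each with three marked points $P_{\alpha1},P_{\alpha2},P_{\alpha3}$ and a degree three function $f_\alpha$ having these as poles. By adding constants, make the branch loci of the $f_\alpha$ disjoint. Then
\[
F_{\alpha\beta}=\{f_\alpha=f_\beta\}\subset\Gamma_\alpha\times\Gamma_\beta
\]
is smooth of bidegree $(3,3)$, hence irreducible. Form $\Gamma$ by joining each pair $\Gamma_\alpha,\Gamma_\beta$ with five bridges, at very general points of $F_{\alpha\beta}$. Let $L$ have degree two on each $\Gamma_\alpha$ and degree one on each bridge. Then $H^1(L^j)=0$ for $j\ge1$, and $H^0(L)=\bigoplus U_\alpha$, where now $U_\alpha=H^0(\Gamma_\alpha,L)$. Let $y_{\alpha j}$ be a basis dual to the points $P_{\alpha j}$.

\begin{lem}\label{lem:conics}
The map $\C[y]\to\bigoplus_jH^0(\Gamma,L^j)$ is onto, and its kernel $I_\Gamma$ is generated by quadrics. For $\alpha\ne\beta$, each monomial $y_{\alpha i}y_{\beta j}$ occurs in some element of $Q_{\alpha\beta}=I_\Gamma\cap U_\alpha U_\beta$.
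\end{lem}
\begin{proof}
The map is multigraded. In multidegrees involving one index it is restriction to a smooth conic. In bidegree $(a,b)$ with $a,b\ge1$ it is evaluation at five points of $\p^2\times\p^2$. In all other multidegrees the target is zero. So it suffices that:
\begin{enumerate}
\item the five points impose independent conditions on $U_\alpha U_\beta$, and $Q_{\alpha\beta}$ does not vanish at any $(P_{\alpha i},P_{\beta j})$;
\item modulo $Q_{\alpha\beta}$ and the two conics, each bidegree $(a,b)$ with $a,b\geq 1$ has dimension at most five;
\item $Q_{\alpha\beta}$, $Q_{\beta\delta}$ and $Q_{\delta\alpha}$ generate $U_\alpha U_\beta U_\delta$, for distinct $\alpha,\beta,\delta$.
\end{enumerate}
Condition (1) is open on the irreducible variety $\prod F_{\alpha\beta}^5$, and where it holds, so is each instance of (2) and (3). We may therefore check each instance at a different special point.

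Fix a general $\lambda\in\C$. Choose bases $u_i,v_i,w_i$ of $U_\alpha,U_\beta,U_\delta$ dual to the fibres over $\lambda$. By taking the five points in these fibres, we can make $Q_{\alpha\beta}$ the span of any four monomials $u_iv_j$. Then (1) holds, since $u_i$ and $v_j$ vanish on their conics only over $\lambda$.

For (2), take $Q_{\alpha\beta}=\langle u_1v_1,u_2v_2,u_3v_3,u_1v_2\rangle$. The first conic is a combination of $u_1u_2,u_1u_3,u_2u_3$ with nonzero coefficients. Each $v_j$ kills two of these monomials, hence all three. The same holds with $u$ and $v$ exchanged, so only five monomials $u_i^av_j^b$ survive.

For (3), take the monomials $u_iv_j$, $v_iw_j$, $w_iu_j$ with $i<j$, together with $u_1v_1$, $v_2w_2$, $w_3u_3$. A monomial $u_iv_jw_l$ survives the first group only if $i\ge j\ge l\ge i$, and then the second group kills it.
\end{proof}

Fix $A=H(B_X)$, with $B_X$ effective, such that $\deg A\ge2h+2$ and $s=h^0(A)$ has the parity of $\dim V$. Then $A$ embeds $X$ as a projectively normal curve with ideal generated by quadrics \cite{G}. Choose general points $o_1,\dots,o_s\in\Omega$. They span $\p^{s-1}$.

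\begin{prop}\label{prop:B}
Let $\nu\ge3$, $N=\nu^{s-1}$, $m=3N$, and $r=3N+3(s-1)N/\nu$. Then (B) holds somewhere on $\MM(m,g,r)$ for some $g\ge5\binom N2-N+1$.
\end{prop}
\begin{proof}
Index the conics of $\Gamma$ by the points $\alpha$ of the grid $\{1,\dots,\nu\}^{s-1}$. For each $\alpha$ and $j\in\{1,2,3\}$ take a copy $X_{\alpha j}$ of $X$, called a {\em sheet}, and attach its point $o_s$ to $P_{\alpha j}$. For each $j$, each $i<s$, and each grid line $\lambda$ parallel to the $i^{th}$ axis, take a smooth rational curve $R_{\lambda j}$. Attach it, at $\nu$ distinct points, to the points $o_i$ of the sheets $X_{\alpha j}$ with $\alpha\in\lambda$.

The resulting curve $C_0$ satisfies the hypotheses of Lemma~\ref{lem:smooth}(2). Its genus is at least that of $\Gamma$, which is $5\binom N2-N+1$. Let $B$ consist of $B_X$ on each sheet, two general points on each $\Gamma_\alpha$, and one on each bridge. Put $L_0=\pi^*H(B)$. It suffices to prove (B) for $(C_0,L_0)$, since we may then smooth and perturb.

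The bundle $A(-o_1-\cdots-o_s)$ has no cohomology. Hence $H^1(L_0^e)=0$ for $e\ge1$, and $H^0(L_0)$ restricts isomorphically onto the sections over the disjoint union of $\Gamma$ and the $R_{\lambda j}$. So it has a basis consisting of the $y_{\alpha j}$ and one section $z_{\lambda j}$ for each $R_{\lambda j}$. Thus $h^0(L_0)=r$, and $L_0$ is globally generated. The variables which are nonzero on $X_{\alpha j}$ form the set
\[
\sigma=\{y_{\alpha j}\}\cup\{z_{\lambda j}\mid\alpha\in\lambda\},
\]
and they embed this sheet by $A$, with the $o_i$ as coordinate points. Two such sets share at most one variable. So a form in $\C[\sigma]$ without pure powers vanishes on every other component of $C_0$.

Let $J$ be the ideal generated by $Q(C_0,L_0)$. It contains the ideal of each sheet in its ring $\C[\sigma]$. It contains $I_\Gamma$, whose elements also have no pure powers. It contains the product of a $z$ variable with any variable that shares no sheet with it. Finally, it contains
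\[
z_{\lambda j}\,y_{\alpha j}\,y_{\beta j}\qquad\text{for distinct }\alpha,\beta\in\lambda.
\]
To see this, multiply $z_{\lambda j}$ by an element of $Q_{\alpha\beta}$ in which $y_{\alpha j}y_{\beta j}$ occurs. All other terms are already in $J$.

Grid lines which meet pairwise have a common point. Hence any monomial outside $J$ which involves a $z$ variable lies in some $\C[\sigma]$. So every form of degree $e\geq1$ is congruent modulo $J$ to
\[
f_0(y)+\sum c_{\lambda j}z_{\lambda j}^e+\sum_\sigma f_\sigma,
\]
where $f_\sigma\in\C[\sigma]$ has no pure powers. If this form vanishes on $C_0$, then restricting in turn to $\Gamma$, to the $R_{\lambda j}$, and to the sheets shows that each summand lies in $J$. Moreover every section of $L_0^e$ has this shape. Indeed, by Lemma~\ref{lem:conics} the first two terms can match it on the rational components, and by projective normality of the sheets the $f_\sigma$ can match the remainder. The section ring of $L_0$ is therefore $\C[y,z]/J$, and (B) follows.
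\end{proof}

Now let $\nu$ be large and odd. Then $r=3\nu^{s-2}(\nu+s-1)$ has the parity of $s$, so $M=(r-\dim V)/2$ is an integer. Moreover $M=(\frac32+o(1))N<m$, and
\[
M^2+cm=\big(\tfrac94+o(1)\big)N^2<5\tbinom N2-N+1\le g.
\]
So Propositions~\ref{prop:A} and~\ref{prop:B} apply to the same $\MM(m,g,r)$. This proves Theorem~\ref{thm:second}.

\section{Rees algebras and their toric specializations}
Both computations in this section rest on one observation. Suppose $Q$ has a basis of quadrics without square terms, no two of which share a monomial. Fix $\gamma\in K_p(Q)$ with $p\geq2$. Say that a set $\sigma$ of $p+1$ variables {\em separates} $u,v\in\sigma$ if the term $\bigwedge(\sigma\setminus\{u,v\})\otimes uv$ occurs in $\gamma$.

\begin{lem}\label{lem:exchange}
Every term of $\gamma$ arises in this way, and being unseparated is an equivalence relation on each $\sigma$. If $\sigma$ separates $u,v$, then $uv$ occurs in a basis quadric. For any other monomial $u'v'$ of that quadric, the set $(\sigma\setminus\{u,v\})\cup\{u',v'\}$ has $p+1$ elements and separates $u',v'$.
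\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:blocks} with one summand for each variable. The coefficient of the term above is $\pm(\xi_u(\sigma)-\xi_v(\sigma))$, where $\xi_u(\sigma)$ is the coefficient of $\bigwedge\sigma$ in $\xi_u$. This proves the first sentence. The rest holds because the coefficient of $\bigwedge(\sigma\setminus\{u,v\})$ in $\gamma$ lies in $Q$.
\end{proof}

\subsection{Rees algebras of Koszul cycles}
Let $n\ge1$, $d\ge n+4$, and $k=d-n-1\ge3$. Let $V$ be spanned by the coordinates $x_i,y_J$ on $\C^d\oplus\bigwedge^k\C^d$, and let $Q$ be the space of quadrics vanishing at all points $(x,x\wedge z)$. The closure of this set is the spectrum of a Rees algebra of Koszul cycles \cite[\S4.1]{SS}. It is the main component of von Bothmer's generic syzygy scheme, and the syzygy of rank $d$ below is the one constructed in \cite{vB}. What we need is its uniqueness.

\begin{prop}\label{prop:generic}
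Every nonzero quadric in $Q$ has rank at least $2k+2$. The space $K_{n+1}(Q)$ is spanned by one syzygy, of rank $d$, and $K_p(Q)=0$ for $p>n+1$.
\end{prop}
\begin{proof}
The space $Q$ is a representation of $GL_d$, and contains no quadric in the $x_i$ alone. Its weights are squarefree. Indeed, a weight vector with a repeated index is either a monomial $x_iy_J$, or a combination of monomials $y_Jy_{J'}$ with $J\cap J'\ne\emptyset$. The first does not lie in $Q$. In the second case, $y=e_J+e_{J'}$ is divisible by a vector, and evaluating there shows that the coefficient of $y_Jy_{J'}$ is zero. A tensor representation with squarefree weights consists of alternating tensors. So $Q$ has a basis made of the coefficients of $x\wedge y$ and, if $k$ is even, those of $y\wedge y$.

These quadrics have distinct weights, and ranks $2k+2$ and $\binom{2k}k\ge2k+2$. The quadrics of least rank form a closed torus invariant subset of $\p(Q)$, which contains a fixed point. This proves the first claim.

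Identify $y_J$ with the set $J$, and $x_i$ with the set $\{0,i\}$. The monomials of a basis quadric are then partitions of one fixed set into two parts, and any two points of that set lie in different parts of some such partition. Let $0\neq\gamma\in K_p(Q)$ with $p\geq 2$, and let $\sigma$ separate some pair. Members of $\sigma$ which meet are equivalent in the sense of Lemma~\ref{lem:exchange}. So the incidence graph between the members of $\sigma$ and the points they cover is disconnected.

We claim this graph is a forest. If not, some $u\in\sigma$ contains two points which are joined by a chain of other members of $\sigma$. Choose $v\in\sigma$ inequivalent to $u$; it is not in the chain. Use Lemma~\ref{lem:exchange} to replace $u,v$ by $u',v'$, with one of the two points in each. The chain now makes $u'$ and $v'$ equivalent, a contradiction.

Let $\sigma$ contain $b$ of the $y$ variables. Then $b\ge1$, since the $x$ variables all meet. Counting vertices and edges of a disconnected forest gives
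\[
d+1\ge\sum_{u\in\sigma}(|u|-1)+2=p+3+b(k-2),
\]
that is, $p\le n+1-(b-1)(k-2)$. So $p\le n+1$, and if $p=n+1$ then $\gamma$ is linear in the $y$ variables.

The syzygies linear in $y$ are those of the $\C[x]$-module generated by the coefficients of $x\wedge y$. This is the image of the Koszul map from $\bigwedge^{k+1}$ to $\bigwedge^k$, and it is resolved by the remaining terms $\bigwedge^{k+1},\dots,\bigwedge^d$ of the Koszul complex. As $d=k+1+n$, there is exactly one $n^{th}$ syzygy, and its entries are $\pm x_1,\dots,\pm x_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Proposition~\ref{prop:low} the condition $d\ge n+4$ is necessary. Assume that it holds, and suppose first that $n\ge2$. On $\p^{d-1}$ let $\mathcal E\subseteq\bigwedge^k\C^d\otimes\OO$ be the subbundle with fibre $x\wedge\bigwedge^{k-1}\C^d$. Let $Z$ be the bundle of lines in $\OO(-1)\oplus\mathcal E$, and let $H=\OO_Z(1)$. There is an exact sequence
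\[
0\to\Omega^k_{\p^{d-1}}(k)\to\bigwedge^k(\C^d)^*\otimes\OO\to\mathcal E^*\to0,
\]
whose first term has no cohomology by Bott's formula. Hence $H^0(H)=V$ and $Q(Z,H)=Q$.

Apply Theorem~\ref{thm:second} with $\rho=2k+1$. By Proposition~\ref{prop:generic} the resulting curve satisfies (1). Its quadrics have rank at least $2k+2$, so by Lemma~\ref{lem:rank} its nonzero $i^{th}$ syzygies have rank at least $k+1+i=d-n+i$. This is (2). Proposition~\ref{prop:three} now gives (3), and preserves (1) and (2).

If $n=1$, then $y$ is a generic skew $d\times d$ matrix $Y$, and $x\wedge y$ is $Yx$. Let $J$ be generated by the entries of $Yx$ and, for even $d$, the Pfaffian of $Y$. This ideal is Cohen--Macaulay of codimension $d-1$ \cite{HU,K1,K2}; see also \cite[\S2]{SS}. By the Jacobian criterion, it is smooth outside the locus where $x=0$ and $Y$ has rank at most $d-2$. That locus has codimension at least two in $V(J)$, so $S/J$ is a normal domain and $J_2=Q$. Cutting by general quadrics gives a smooth projectively normal curve. These quadrics form a regular sequence, so $K_p$ is unchanged for $p\ge2$. Propositions~\ref{prop:generic} and~\ref{prop:three} finish the proof.
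\end{proof}

\subsection{Pseudomanifolds without short cycles}
Let $\Delta$ be an oriented $n$-dimensional pseudomanifold, strongly connected and without boundary. The toric ideal $J_\Delta$ of \cite{SS} has a variable $x_i$ for each vertex and $y_F$ for each facet. It is the kernel of the map which fixes the $x_i$ and sends $y_F$ to $t/\prod_{i\in F}x_i$. Schenck and Stillman ask when its linear $n^{th}$ syzygy is unique. We give a sufficient condition. A simplicial complex is {\em $\ell$-large} if it is flag and has no induced cycle of length $4,\dots,\ell-1$.

\begin{prop}\label{prop:toric}
Suppose $\Delta$ is a subcomplex of an $n$-dimensional $\ell$-large complex $\Delta'$, with $\ell\ge5$. Then for $p\ge2$,
\[
K_p\big((J_\Delta)_2\big)\simeq\bigoplus_{G\in\Delta,\ |G|=n+1-p}\widetilde H_{p-1}(\lk_\Delta G,\C),
\]
and every nonzero linear $i^{th}$ syzygy has rank at least $\ell+i-1$.
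\end{prop}
\begin{proof}
Adjacency refers to $\Delta'$. By flagness, no vertex outside a facet is adjacent to all of it. Suppose $y_Fy_G-y_{F'}y_{G'}$ is a nonzero element of $J_\Delta$. After removing $F\cap G=F'\cap G'$, the four sets
\[
F\cap F',\quad F\cap G',\quad G\cap G',\quad G\cap F'
\]
are nonempty and disjoint, and cyclically consecutive ones are completely joined. By the preceding remark, each pair of opposite sets contains two nonadjacent vertices. This yields an induced $4$-cycle, which is impossible. Thus $(J_\Delta)_2$ has as a basis the binomials $x_iy_F-x_jy_{F'}$ with $F\setminus i=F'\setminus j$, one for each $(n-1)$-face.

Apply Lemma~\ref{lem:exchange}. If $\sigma$ separates some pair, it separates each $x_i\in\sigma$ from each $y_F\in\sigma$, so $i\in F$ for all of these. Suppose $\sigma$ contains a second variable $y_{F''}$. Replacing $x_i,y_F$ by $x_j,y_{F'}$ shows that $F''$ contains $j$ as well as $i$. Then $j$ is adjacent to all of $F$, a contradiction. So every syzygy has the form
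\[
\gamma=\partial\sum c_{T,F}\Big(\bigwedge_{i\in T}x_i\Big)\otimes y_F,\qquad T\subseteq F,\ |T|=p.
\]
The multidegree of a summand is determined by, and determines, $G=F\setminus T$. A combination of $x_iy_F$ and $x_jy_{F'}$ as above lies in $J_\Delta$ iff its coefficients sum to zero. Hence $\gamma$ is a syzygy iff each chain $\sum_Tc_{T,G\cup T}[T]$ is a cycle in the $(p-1)$-dimensional complex $\lk_\Delta G$. This gives the formula.

The least rank of a first syzygy is attained at a torus fixed point, so by a $1$-cycle in a single link. Its rank is the number of vertices it involves. A shortest cycle in the graph $\lk_{\Delta'}G$ is not a triangle and is induced in $\Delta'$, so it has at least $\ell$ vertices. Lemma~\ref{lem:rank} gives the bound for $i>1$.
\end{proof}

For $p=n+1$ the sum is $H_n(\Delta,\C)=\C$, and for larger $p$ it is empty. Januszkiewicz and \'Swi\k{a}tkowski \cite[\S19]{JS} prove that for all $n$ and $\ell$ there is a finite orientable $\ell$-large pseudomanifold of dimension $n$. Taking $\Delta$ to be a strongly connected component of it proves Theorem~\ref{thm:third}. Complexes of this kind were applied to syzygies of monomial ideals in \cite{CKV}.

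\section{Gorenstein examples}
Conjecture~\ref{conj} becomes Green's conjecture when $S/I$ is normal and Gorenstein of dimension two, and defines a curve of degree $2r$ in $\p^r$. Without the condition on the degree, the conjecture fails at every length.

\begin{prop}
For every $n\ge1$ there is a smooth arithmetically Gorenstein curve with $2LP=n+1$, whose ideal is generated by quadrics of rank three and does not contain the minors of a $1$-generic $2\times3$ matrix.
\end{prop}
\begin{proof}
Take a K3 surface of genus $2n+4$ whose Picard group is generated by the hyperplane class. It is arithmetically Gorenstein, its ideal is generated by quadrics, it lies on no quadric of rank $\le4$, and it has a nonzero linear $n^{th}$ syzygy \cite[\S6]{vB}. By Voisin's theorem \cite{V}, it has $b_{n+2,n+3}=0$. By Lemma~\ref{lem:rank}, it has no first syzygy of rank three. Cut by a general quadric and apply Proposition~\ref{prop:three}. Both steps preserve the linear syzygies and the Gorenstein property.
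\end{proof}

Two cases of generation by quadrics remain open.

\begin{que}
For each even $d\ge6$, is there a prime ideal generated by quadrics with a single linear first syzygy, of rank $d$? Can the toric ideals of Theorem~\ref{thm:third} be chosen to be generated by quadrics when $n\ge2$?
\end{que}

\end{document}
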